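\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\fin}{\hfill$\triangle$}
\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\cf}{\mathsf{cf}}
\DeclareMathOperator{\Cof}{\mathsf{Cof}}

\title{Combining totally terminating rewrite systems:\\
When does one well-order serve them all?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A term rewriting system is totally terminating if its rules decrease in some monotone well-order of the ground terms. We determine exactly when a union of such systems over disjoint signatures is again totally terminating. For finite or countable signatures it always is, with no restriction on the rules. This answers a question of Zantema, Problem~86 in the RTA list of open problems. The result extends to any number of components, to relative termination and to termination modulo equations. Its cardinality hypothesis is sharp: it fails for a pair of signatures of sizes $\aleph_0$ and~$\aleph_1$. The proof adapts to well-ordered algebras the saturation of models by powers that underlies the semantics of disjoint fibring of logics.
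\end{abstract}

\section{Introduction}

When two sets of rules have no symbol in common, one may hope to study each in isolation and infer that their union behaves just as well. For termination of rewriting this hope is misplaced. The rule $f(a,b,x)\to f(x,x,x)$ terminates, and so does the pair $g(x,y)\to x$, $g(x,y)\to y$, but Toyama~\cite{Toy} observed that the three rules together admit a cycle. The components interact through their variables, since a rule of one system may copy a term built in the other. Much work has since gone into finding stronger forms of termination that are \emph{modular}, that is, preserved by disjoint unions (see~\cite{Ohl} for an account). A central success is the theorem of Kurihara and Ohuchi~\cite{KO} that simple termination of finite systems is modular.

Many termination proofs establish more than simple termination. Polynomial interpretations over the natural numbers, lexicographic path orders and Knuth--Bendix orders all yield a \emph{well-order} of the ground terms that is preserved by contexts and in which the rules decrease. Orders of this kind are also those required by ordered completion and superposition. Systems that admit one were called \emph{totally terminating} by Zantema~\cite{Zan}. Ferreira and Zantema~\cite{FZ} studied them by means of ordinal arithmetic, and proved that the disjoint union of two of them is totally terminating provided that one of the two has no rule duplicating a variable. Related constructions that combine total orders were given by Rubio~\cite{Rub} and, for compatibility with equational theories, by Baader~\cite{Baa}. Zantema asked what happens when both systems duplicate. His question became Problem~86 of the RTA list in 1995~\cite{DJK} and, to the best of our knowledge, has remained unanswered.

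Our approach comes from the combination of logics. To find out when disjoint fragments of classical logic interact, Caleiro, Marcelino and Marcos~\cite{CMM} use a recipe in two steps, introduced in~\cite{MC}. Each logical matrix is first \emph{saturated}, by passing to a power that validates the same rules but has many more values. The saturated matrices are then put together, subject only to agreement on what they share, namely the distinction between designated and undesignated values. Kindred arguments, which enlarge two algebras until they fit on one carrier, occur in modal logic~\cite{Tho} and in the study of Maltsev conditions~\cite{Opr}.

In our setting the shared structure is a well-order, and agreement means having the same order type. Finite powers are too small to bring this about, while full infinite powers are not well-ordered. We therefore select a subalgebra of a transfinite power in which the room available to an element grows with its leading coordinate. This moves a model to any larger ordinal that is closed under multiplication and has the same cofinality. Cofinality is thus the only obstacle to combining models. Over countable signatures it can always be taken to be~$\omega$, and so Zantema's question has a positive answer. Over uncountable signatures the obstacle does occur, because rewrite rules can dictate the cofinality of all their models.

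Section~\ref{sec:prel} fixes the terminology and collects some elementary facts about well-ordered models. Section~\ref{sec:sums} gives the saturation construction, applies it to disjoint unions, and computes the possible cofinalities for several classes of systems, with examples along the way. The main theorem and its corollaries are assembled in Section~\ref{sec:main}, and Section~\ref{sec:future} lists some questions that they raise.

\section{Preliminaries}\label{sec:prel}

We work in ZFC. Signatures and sets of rules may have any cardinality, and `countable' includes `finite'.

\subsection{Terms and rules}

A \emph{signature} $\Sigma$ is a set of function symbols, each of finite arity. Terms are built over $\Sigma$ from a countably infinite set of variables, $\var(t)$ is the set of variables of~$t$, and $t$ is \emph{ground} if $\var(t)=\varnothing$. A \emph{rule} is a pair of terms $l\to r$ with $\var(r)\subseteq\var(l)$. It is \emph{duplicating} if some variable occurs more often in $r$ than in~$l$.

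A \emph{system} is a triple $\cR=\langle\Sigma,R,S\rangle$, where $R$ and $S$ are sets of rules over~$\Sigma$, called \emph{strict} and \emph{weak} respectively. Ordinary term rewriting systems are those with $S=\varnothing$. Weak rules cover relative termination, and also termination modulo equations, since an equation with the same variables on both sides amounts to two weak rules. A system is \emph{non-duplicating} if no rule of $R\cup S$ is duplicating.

Given a non-empty set $I$ and systems $\cR_i=\langle\Sigma_i,R_i,S_i\rangle$ over pairwise disjoint signatures, their \emph{sum} is
\[
\textstyle\bigoplus_{i\in I}\cR_i:=\langle\bigcup_i\Sigma_i,\ \bigcup_i R_i,\ \bigcup_i S_i\rangle.
\]

\subsection{Ordinals}

An ordinal is identified with the set of its predecessors, and sums, products and powers are those of ordinal arithmetic. Thus $\alpha\cdot\beta$ is the order type of $\beta$ consecutive copies of~$\alpha$. For $\theta>0$, the power $\theta^\delta$ is the order type of the set of functions $\delta\to\theta$ with finitely many non-zero values, two functions being compared at the greatest argument where they differ. For $\theta\geq2$, the map $\delta\mapsto\theta^\delta$ is strictly increasing and continuous at limits.

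The \emph{cofinality} $\cf(\alpha)$ of a limit ordinal is the least order type of an unbounded subset of~$\alpha$. It is an infinite regular cardinal. An ordinal $\lambda$ is \emph{closed under multiplication} if $\xi\cdot\eta<\lambda$ for all $\xi,\eta<\lambda$. An infinite ordinal with this property is a limit. Finally, the \emph{natural sum} of ordinals is commutative, associative and strictly increasing in both arguments, and every infinite cardinal is closed under it.

\subsection{Well-ordered models}

A \emph{monotone algebra} $\bA$ over $\Sigma$ is a $\Sigma$-algebra with a linearly ordered carrier~$A$, whose operations $f_\bA$ are strictly increasing in each argument. A \emph{model} of $\langle\Sigma,R,S\rangle$ is a \emph{well-ordered} monotone algebra with at least two elements in which, under every assignment of values to the variables, $l>r$ for each strict rule $l\to r$ and $l\geq r$ for each weak rule $l\to r$. A system is \emph{totally terminating} if it has a model.

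\begin{remark}\label{rem:subterm}
A strictly increasing map $g$ from a well-ordered set to itself satisfies $g(a)\geq a$ for all~$a$. Consequently, in every model,
\[
f_\bA(a_1,\dots,a_n)\geq a_j\qquad\text{for }1\leq j\leq n.
\]
Note also that a subalgebra of a model is a model, as long as it has at least two elements.\fin
\end{remark}

Problem~86 is phrased in terms of \emph{monotone well-orders of the ground terms}, that is, well-orders that turn the algebra of ground terms into a monotone algebra. Here a fresh constant is added to the signature if it has none, which does not affect the existence of a model. The equivalence of the two formulations is known~\cite{FZ}, and we recall its proof.

\begin{lemma}\label{lem:ground}
Suppose that $\Sigma$ contains a constant. Then $\langle\Sigma,R,\varnothing\rangle$ has a model if and only if there is a monotone well-order $\succ$ of the ground terms such that $l\sigma\succ r\sigma$ for every ground instance $l\sigma\to r\sigma$ of a rule in~$R$.
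\end{lemma}

\begin{proof}
Given such an order, the algebra of ground terms is a model, unless it has just one element. In that case $R=\varnothing$, and we obtain a model on $\omega$ by interpreting each symbol as the sum of its arguments.

For the converse, define an auxiliary order on ground terms by comparing first their sizes, then their root symbols in a fixed well-order of~$\Sigma$, and then their tuples of arguments lexicographically. This order is monotone. By induction on~$n$ it well-orders the terms of size at most~$n$. These form an initial segment, so it well-orders all ground terms. Now, given a model, compare ground terms by their values in the model, and break ties with the auxiliary order. The result is a monotone well-order in which all ground instances of rules decrease.
\end{proof}

\subsection{The cofinalities of a system}

We write $\Cof(\cR)$ for the class of all cardinals $\cf(\alpha)$ such that $\cR$ has a model whose order type is a limit ordinal~$\alpha$. Nothing is lost by disregarding the other models.

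\begin{lemma}\label{lem:limit}
If $\cR$ has a model of successor order type~$\alpha$, then it has one of order type $\alpha+\omega$. Hence $\cR$ is totally terminating if and only if $\Cof(\cR)\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $m$ be the greatest element of the model~$\bA$, and take $a<m$. A symbol $f$ of arity at least~$2$ would give $f_\bA(m,m,\dots,m)>f_\bA(a,m,\dots,m)\geq m$. So all arities are at most~$1$, and each term has at most one variable. By Rem.~\ref{rem:subterm}, all unary operations fix~$m$.

Append $\omega$ new elements above~$m$, each of them fixed by all unary operations. The algebra remains monotone. A rule $l\to r$ needs checking only when $l$ has a variable $x$ that is assigned a new element~$b$, and then $l$ has value~$b$. If $r$ is ground, its value is smaller than~$b$. Otherwise $r$ contains $x$ and has value~$b$. In that case the rule is not strict, because in $\bA$ both of its sides have value $m$ at $x=m$.
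\end{proof}

\begin{lemma}\label{lem:countable}
If $\cR$ is totally terminating and has a countable signature, then $\omega\in\Cof(\cR)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit} there is a model with no greatest element. Close a singleton under its operations and under the successor function of its order. This gives a countable subalgebra with no greatest element, which is a model of cofinality~$\omega$.
\end{proof}

\section{Summing disjoint rewrite systems}\label{sec:sums}

Models of the components that have the same order type can be laid over one another to form a model of the sum. We begin by finding out how far the order type of a model can be changed.

\subsection{Saturating a model}

Lexicographic products are a standard source of new models~\cite{Zan,FZ}, but they do not suffice for our purpose.

\begin{example}[The order types $\omega$ and $\omega^\omega$]\label{ex:obstacle}
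Suppose that two systems are given with models of types $\omega$ and~$\omega^\omega$. A lexicographic product whose most significant factor has type $\alpha$ has type $\beta\cdot\alpha$ for some $\beta>0$. If $\xi$ is the leading exponent in the Cantor normal form of~$\beta$, then
\[
\beta\cdot\omega=\omega^{\xi+1}\qquad\text{and}\qquad\beta\cdot\omega^\omega=\omega^{\xi+\omega}.
\]
The first exponent is always a successor and the second is always a limit. So such products, and finite powers in particular, never bring the two models to a common order type.\fin
\end{example}

The remedy is to replace the elements of the model by blocks of \emph{increasing} length. By Rem.~\ref{rem:subterm}, the value of an operation then lies in a block that has room for whatever its arguments carry.

\begin{proposition}\label{prop:saturate}
Let $\bA$ be a model of $\cR$ whose order type is a limit ordinal~$\alpha$. If $\lambda>\alpha$ is closed under multiplication and $\cf(\lambda)=\cf(\alpha)$, then $\cR$ has a model of order type~$\lambda$. Its underlying algebra may be taken to be a subalgebra of a power of~$\bA$.
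\end{proposition}

\begin{proof}
We identify the carrier of $\bA$ with~$\alpha$.

\smallskip\noindent\emph{The exponent.}
Let $\theta$ be the least order type of a non-empty final segment of~$\alpha$, and let $[a^*,\alpha)$ be a segment of that type. By minimality, $[a,\alpha)$ has type $\theta$ whenever $a^*\leq a<\alpha$. Moreover $\omega\leq\theta\leq\alpha<\lambda$.

Let $\gamma$ be the least ordinal with $\theta^\gamma\geq\lambda$. It is not~$0$. Nor is it a successor, since $\theta^\delta<\lambda$ implies $\theta^\delta\cdot\theta<\lambda$. So $\gamma$ is a limit, and by continuity
\begin{equation}\label{eq:sup}
\theta^\delta<\lambda\ \text{ for all }\delta<\gamma,\qquad\qquad\sup_{\delta<\gamma}\theta^\delta=\lambda.
\end{equation}
It follows that $\cf(\gamma)=\cf(\lambda)=\cf(\alpha)$. Choose strictly increasing unbounded sequences $(a_\xi)$ in $\alpha$ and $(\gamma_\xi)$ in~$\gamma$, both indexed by this cofinality. Define $w:\alpha\to\gamma$ by $w(a):=0$ for $a<a^*$, and otherwise by $w(a):=\gamma_\xi$ for the least $\xi$ with $a\leq a_\xi$. The map $w$ is non-decreasing, and its range is unbounded in~$\gamma$.

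\smallskip\noindent\emph{The algebra.}
For a function $u:\gamma+1\to\alpha$, call $u(\gamma)$ its \emph{base}, and put $\supp(u):=\{i<\gamma:u(i)\neq u(\gamma)\}$. Let $B$ consist of the functions $u$ such that, writing $a$ for the base of~$u$,
\begin{itemize}
\item[(i)] $u(i)\geq a$ for every $i$, and
\item[(ii)] $\supp(u)$ is a finite subset of $w(a)$.
\end{itemize}
We claim that $B$ is the carrier of a subalgebra $\bB$ of the power $\bA^{\gamma+1}$. It contains all constant functions, and hence the values of the constant symbols. Let $u_1,\dots,u_n\in B$ have bases $a_1,\dots,a_n$, and let $u$ be obtained from them by applying $f_\bA$ coordinatewise. Its base is $a=f_\bA(a_1,\dots,a_n)$, and (i) follows from the monotonicity of~$f_\bA$. Also $\supp(u)\subseteq\bigcup_j\supp(u_j)$, so $\supp(u)$ is finite. By Rem.~\ref{rem:subterm} we have $a_j\leq a$, whence $\supp(u_j)\subseteq w(a_j)\subseteq w(a)$ for each~$j$. This gives~(ii).

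\smallskip\noind\emph{The order.}
Two distinct elements of $B$ either differ at~$\gamma$, or have the same base and differ at finitely many coordinates. In both cases there is a greatest coordinate at which they differ, and we compare them there. Thus $B$ is the ordered sum, over $a<\alpha$, of the blocks $B_a:=\{u\in B:u(\gamma)=a\}$.

An element of $B_a$ amounts to a function $w(a)\to[a,\alpha)$ that takes the least value $a$ at all but finitely many arguments. So $B_a$ is well-ordered, of type $\theta^{w(a)}$. This holds also for $a<a^*$, where $w(a)=0$ and $B_a$ is a singleton. Hence $B$ is well-ordered.

Since $w$ is unbounded, \eqref{eq:sup} shows that the type of $B$ is at least~$\lambda$. Since $w$ is non-decreasing, the initial segment $\bigcup_{a'\leq a}B_{a'}$ has type at most $\theta^{w(a)}\cdot(a+1)$. Both factors are below~$\lambda$, and therefore so is their product. These initial segments exhaust~$B$, so its type is exactly~$\lambda$.

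\smallskip\noindent\emph{Monotonicity and the rules.}
Suppose that one argument of an operation of $\bB$ is increased from $u$ to~$u'$, and let $i$ be the greatest coordinate where $u$ and $u'$ differ. The value of the operation is unchanged at all coordinates above~$i$, and it strictly increases at~$i$. So $\bB$ is a monotone algebra. Finally, under any assignment in~$\bB$, a strict rule satisfies $l>r$ at every coordinate, and a weak rule satisfies $l\geq r$ at every coordinate. The same inequalities then hold in the order of~$B$.
\end{proof}

Condition~(i) is what keeps the power well-founded. Without it, the functions that take the value $0$ at one coordinate $i<\omega$, and a fixed value $a>0$ elsewhere, would form an infinite descending chain as soon as $w(a)\geq\omega$.

\begin{example}[From $\omega$ to $\omega^\omega$]\label{ex:omega}
For $\alpha=\omega$ and $\lambda=\omega^\omega$ we have $\theta=\gamma=\omega$, and we may take $w(n)=n$. An element of $B$ is a base $n$ together with numbers $u(0),\dots,u(n-1)\geq n$. The element with base $0$ corresponds to the ordinal~$0$. The ordinal
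\[
\omega^{n-1}k_{n-1}+\dots+\omega k_1+k_0,\qquad\text{with }k_{n-1}\geq1,
\]
corresponds to the element with base~$n$, with $u(n-1)=n+k_{n-1}-1$, and with $u(i)=n+k_i$ for $i<n-1$. Through this dictionary, every interpretation over the natural numbers becomes an explicit interpretation over~$\omega^\omega$, which removes the difficulty of Ex.~\ref{ex:obstacle}.\fin
\end{example}

\subsection{Superposing saturated models}

Once the models have been saturated, nothing more is needed to make them compatible.

\begin{proposition}\label{prop:sum}
If the systems $\cR_i$, for $i\in I$, have pairwise disjoint signatures, then
\[
\textstyle\Cof(\bigoplus_{i\in I}\cR_i)=\bigcap_{i\in I}\Cof(\cR_i).
\]
\end{proposition}

\begin{proof}
A model of the sum has a reduct that is a model of~$\cR_i$, which gives one inclusion. For the other, suppose that each $\cR_i$ has a model of limit type $\alpha_i$ with $\cf(\alpha_i)=\kappa$. Let $\mu:=\sup_i\alpha_i$, and let $\lambda$ be the ordinal power~$\mu^\kappa$. Then $\lambda>\mu$ and $\cf(\lambda)=\kappa$. Any two ordinals below $\lambda$ are below $\mu^\delta$ for some $\delta<\kappa$, and their product is at most $\mu^{\delta+\delta}<\lambda$. So $\lambda$ is closed under multiplication.

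By Prop.~\ref{prop:saturate}, each $\cR_i$ has a model $\bB_i$ whose ordered carrier is the ordinal $\lambda$ itself. Interpret each symbol of $\Sigma_i$ on $\lambda$ as in~$\bB_i$. This is unambiguous, because the signatures are disjoint, and it defines a well-ordered monotone algebra. A rule of $\cR_i$ involves only operations of~$\bB_i$, and it holds for all assignments in~$\lambda$. We have thus obtained a model of the sum of cofinality~$\kappa$.
\end{proof}

\begin{example}[Distributivity and Ackermann's function]\label{ex:ack}
Let $\cR_1$ have the strict rule
\[
x\wedge(y\vee z)\to(x\wedge y)\vee(x\wedge z),
\]
together with weak rules expressing the associativity and commutativity of both symbols. It has a model on $\{2,3,4,\dots\}$, where $x\wedge y$ is $xy$ and $x\vee y$ is $x+y+1$. Let $\cR_2$ have the strict rules
\begin{gather*}
a(0,y)\to s(y),\qquad a(s(x),0)\to a(x,s(0)),\\
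a(s(x),s(y))\to a(x,a(s(x),y)).
\end{gather*}
Its ground terms form a model under the lexicographic path order with precedence $a>s>0$. Both systems duplicate a variable. Nevertheless, Lemma~\ref{lem:countable} and Prop.~\ref{prop:sum} merge these two unrelated termination proofs into a single model, in which $\wedge$ and $\vee$ are still associative and commutative.\fin
\end{example}

\subsection{When every cofinality is available}

Some systems can be added to any totally terminating system whatsoever. The first case uses the natural sum, as Ferreira and Zantema~\cite{FZ} do, and together with Prop.~\ref{prop:sum} it recovers their theorem.

\begin{proposition}\label{prop:nondup}
If $\cR$ is totally terminating and non-duplicating, then $\Cof(\cR)$ contains every infinite regular cardinal.
\end{proposition}

\begin{proof}
Let $\bA$ be a model and $\kappa$ an infinite regular cardinal. Order $\kappa\times A$ lexicographically, with the first coordinate most significant. This is a well-order of cofinality~$\kappa$. Interpret each symbol by the natural sum of its arguments in the first coordinate, the empty sum being~$0$, and as in $\bA$ in the second. The resulting algebra is monotone. The first coordinate of the value of a term is the natural sum of the first coordinates assigned to its occurrences of variables. So no rule increases the first coordinate, and the required inequality holds in the second.
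\end{proof}

For the second case we use Higman's theorem~\cite{Hig} in the following form. Consider a linearly ordered algebra with finitely many operations, each of which is non-decreasing in every argument and satisfies $f(a_1,\dots,a_n)\geq a_j$ for all~$j$. If the algebra is generated by a well-ordered subset, then it is well-ordered.

\begin{proposition}\label{prop:finite}
If $\cR$ is totally terminating and has only finitely many symbols of positive arity, then $\Cof(\cR)$ contains every infinite regular cardinal.
\end{proposition}

\begin{proof}
Fix an infinite regular cardinal $\kappa$ and, by Lemma~\ref{lem:limit}, a model $\bA$ with no greatest element. Take new constants $c_\xi$ for $\xi<\kappa$. Add to the elementary diagram of $\bA$ all sentences
\[
c_\xi>t(c_{\eta_1},\dots,c_{\eta_n}),
\]
where $t(x_1,\dots,x_n)$ is a term over the signature of $\cR$ and $\eta_1,\dots,\eta_n<\xi$. Finitely many of these can be satisfied in~$\bA$, by choosing values for the $c_\xi$ involved in increasing order of~$\xi$. By compactness, they all hold in some elementary extension $\bA^*$ of~$\bA$. This extension need not be well-ordered. It is, however, a monotone algebra satisfying the rules and the inequalities of Rem.~\ref{rem:subterm}, since these properties are first-order.

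Let $\bB$ be the subalgebra of $\bA^*$ generated by the~$c_\xi$. The $c_\xi$ form a strictly increasing sequence, and the values of the original constants lie in the well-ordered set~$A$. The union of these two sets of elements is therefore well-ordered. It generates $\bB$ under the finitely many operations of positive arity. By Higman's theorem $\bB$ is well-ordered, and so it is a model. Each of its elements is the value of a term in finitely many~$c_\eta$, and hence lies below some~$c_\xi$. Thus $\bB$ has cofinality~$\kappa$.
\end{proof}

\subsection{When the rules fix the cofinality}

We turn to the negative side. With infinitely many duplicating rules, one can arrange that an element above all the constants would give rise to an infinite descending chain. For natural numbers we write $m\monus n:=\max(m-n,0)$.

\begin{proposition}\label{prop:omega}
There is an ordinary system $\cR_\omega$, over a countable signature, such that $\Cof(\cR_\omega)=\{\omega\}$.
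\end{proposition}

\begin{proof}
Take a binary symbol~$h$ and, for each $n<\omega$, a constant~$c_n$, a unary symbol $f_n$ and the rule
\[
h(f_n(x),c_n)\to h(f_{n+1}(x),x).
\]
On~$\omega$, put $c_n:=n+1$, $f_n(x):=x+(x\monus n)$ and $h(y,z):=2^y+z$. If $x\leq n$, then $f_n(x)=f_{n+1}(x)$ and $c_n>x$, so the $n$-th rule decreases. If $x>n$, then $f_n(x)=f_{n+1}(x)+1$ and $f_{n+1}(x)\geq x$, so the left-hand side exceeds the right-hand side by at least $2^x-x>0$. Hence $\omega\in\Cof(\cR_\omega)$.

Now take any model, and suppose that some element $b$ satisfies $b\geq c_n$ for all~$n$. Then
\[
h(f_n(b),c_n)>h(f_{n+1}(b),b)\geq h(f_{n+1}(b),c_n).
\]
Since the order is linear, this gives $f_n(b)>f_{n+1}(b)$ for all~$n$, which is impossible. So every element lies strictly below some~$c_n$, and the cofinality is~$\omega$.
\end{proof}

The rule just used enforces the disjunction `$f_n(x)>f_{n+1}(x)$ or $c_n>x$'. Over a regular cardinal, every true disjunction of this kind can be turned into a rule.

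\begin{lemma}\label{lem:clause}
Let $\kappa$ be an infinite regular cardinal, and let $s_1,\dots,s_m$ and $t_1,\dots,t_m$ be functions from $\kappa$ to~$\kappa$. Suppose that for every $x<\kappa$ there is an index $j$ with $s_j(x)>t_j(x)$. Then there is an $(m+1)$-ary operation $k$ on~$\kappa$, strictly increasing in each argument, such that
\[
k(x,s_1(x),\dots,s_m(x))>k(x,t_1(x),\dots,t_m(x))\qquad\text{for all }x<\kappa.
\]
\end{lemma}

\begin{proof}
For tuples $p=(p_0,\dots,p_m)$ and $q=(q_0,\dots,q_m)$ of elements of~$\kappa$, write $p\lhd q$ if either
\begin{itemize}
\item[--] $p\neq q$ and $p_j\leq q_j$ for all $j$, or
\item[--] $p=(x,t_1(x),\dots,t_m(x))$ and $q=(x,s_1(x),\dots,s_m(x))$ for some $x$.
\end{itemize}
For each $x$ choose an index $j(x)$ as in the hypothesis. Well-order the tuples by comparing first coordinate~$0$. If both tuples have the value $x$ there, compare next coordinate~$j(x)$, and then the remaining coordinates lexicographically. This well-order contains~$\lhd$, so $\lhd$ is well-founded.

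Define by recursion $k(q):=\sup\{k(p)+1:p\lhd q\}$. Each $q$ has fewer than $\kappa$ tuples $p$ with $p\lhd q$. By regularity and induction, it follows that $k(q)<\kappa$. As $p\lhd q$ implies $k(p)<k(q)$, the operation $k$ has both required properties.
\end{proof}

The counting argument in the next proof is a form of the one by which Ulam~\cite{Ula} showed that $\omega_1$ is not measurable.

\begin{proposition}\label{prop:omegaone}
There is an ordinary system $\cR_{\omega_1}$, over a signature of size~$\aleph_1$, such that $\Cof(\cR_{\omega_1})=\{\omega_1\}$.
\end{proposition}

\begin{proof}
Take constants $d_\beta$ for $\beta<\omega_1$, with the rules $d_\beta\to d_\alpha$ for $\alpha<\beta$. Take unary symbols $g_{\alpha,n}$ for $\alpha<\omega_1$ and $n<\omega$. Finally, for each $n<\omega$ and each sequence $\tau$ of countable ordinals $\alpha_0<\dots<\alpha_{n+1}<\beta$, take a symbol $k_\tau$ of arity $n+4$ and the rule
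\begin{equation}\label{eq:ulam}
\begin{split}
&k_\tau\bigl(x,\,d_\beta,\,g_{\alpha_0,n}(x),\dots,g_{\alpha_{n+1},n}(x)\bigr)\\
&\qquad\to\ k_\tau\bigl(x,\,x,\,g_{\alpha_0,n+1}(x),\dots,g_{\alpha_{n+1},n+1}(x)\bigr).
\end{split}
\end{equation}

We first build a model on~$\omega_1$. For each $x<\omega_1$ choose a function $e_x:\omega_1\to\omega$ that is injective on the countable set $\{\alpha:\alpha<x\}$, and put
\[
d_\beta:=\beta,\qquad\qquad g_{\alpha,n}(x):=\omega\cdot x+(e_x(\alpha)\monus n).
\]
The rules between constants hold, and each $g_{\alpha,n}$ is a strictly increasing map from $\omega_1$ to~$\omega_1$. Consider a sequence $\tau$ as above, and any $x<\omega_1$. If $x<\beta$, then $d_\beta>x$. Otherwise the $n+2$ numbers $e_x(\alpha_i)$ are distinct, so one of them exceeds~$n$, and for that index $g_{\alpha_i,n}(x)>g_{\alpha_i,n+1}(x)$. Lemma~\ref{lem:clause} therefore supplies an interpretation of $k_\tau$ under which \eqref{eq:ulam} decreases. Hence $\omega_1\in\Cof(\cR_{\omega_1})$.

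Now take any model, and suppose that some element $b$ satisfies $b\geq d_\beta$ for all~$\beta$. Let
\[
X_n:=\{\alpha<\omega_1:g_{\alpha,n}(b)\leq g_{\alpha,n+1}(b)\}.
\]
Suppose that $X_n$ had elements $\alpha_0<\dots<\alpha_{n+1}$, and take any countable $\beta$ above them. At $x=b$, each argument on the left of \eqref{eq:ulam} would be at most the corresponding argument on the right, so the rule would not decrease. Thus every $X_n$ is finite, and some $\alpha<\omega_1$ belongs to none of them. But then
\[
g_{\alpha,0}(b)>g_{\alpha,1}(b)>g_{\alpha,2}(b)>\cdots,
\]
which is impossible. So the strictly increasing sequence $(d_\beta)_{\beta<\omega_1}$ is unbounded, and the model has cofinality~$\omega_1$.
\end{proof}

\section{Assembling the pieces}\label{sec:main}

\subsection{Characterizing the totally terminating sums}

The propositions of Section~\ref{sec:sums} now combine into a complete answer to the modularity question.

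\begin{theorem}\label{thm:main}
Let $\cR_i$, for $i\in I$, be totally terminating systems over pairwise disjoint signatures. Then $\bigoplus_i\cR_i$ is totally terminating if and only if $\bigcap_i\Cof(\cR_i)\neq\varnothing$. This is the case whenever either:
\begin{itemize}
\item[$\mathbf{(a)}$] each of the signatures is countable, or
\item[$\mathbf{(b)}$] with at most one exception, each $\cR_i$ is non-duplicating or has only finitely many symbols of positive arity.
\end{itemize}
On the other hand, there are two totally terminating ordinary systems, over disjoint signatures of sizes $\aleph_0$ and~$\aleph_1$, whose sum is not totally terminating.
\end{theorem}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:limit} and Prop.~\ref{prop:sum}. In case $\mathbf{(a)}$ the intersection contains~$\omega$, by Lemma~\ref{lem:countable}. In case $\mathbf{(b)}$ each class $\Cof(\cR_i)$ is non-empty. By Prop.~\ref{prop:nondup} and Prop.~\ref{prop:finite}, all but at most one of these classes contain every infinite regular cardinal, so again the intersection is non-empty. For the last assertion, take the systems of Prop.~\ref{prop:omega} and Prop.~\ref{prop:omegaone}, which have no cofinality in common.
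\end{proof}

In view of Lemma~\ref{lem:ground}, case $\mathbf{(a)}$ answers Problem~86 positively for finite and countable systems. It says in fact that the witnessing orders themselves can be combined, independently of any particular choice of rules.

\begin{corollary}\label{cor:orders}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint countable signatures, each containing a constant, and let $\succ_i$ be a monotone well-order of the ground terms over~$\Sigma_i$. Then the ground terms over $\Sigma_1\cup\Sigma_2$ have a monotone well-order $\succ$ with the following property. If all ground $\Sigma_i$-instances of a rule over $\Sigma_i$ decrease in~$\succ_i$, then all its ground $(\Sigma_1\cup\Sigma_2)$-instances decrease in~$\succ$. In particular, $\succ$ extends $\succ_1$ and~$\succ_2$.
\end{corollary}

\begin{proof}
Let $R_i$ be the set of all rules over $\Sigma_i$ whose ground $\Sigma_i$-instances decrease in~$\succ_i$. The systems $\langle\Sigma_i,R_i,\varnothing\rangle$ are totally terminating by Lemma~\ref{lem:ground}. Apply Thm.~\ref{thm:main}$\mathbf{(a)}$ to them, and then Lemma~\ref{lem:ground} to their sum.
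\end{proof}

The construction also controls the ordinal needed for the sum.

\begin{corollary}\label{cor:bound}
Let $\lambda$ be a countably infinite ordinal closed under multiplication, such as $\omega^\omega$ or~$\varepsilon_0$. If systems over pairwise disjoint signatures have models of order type at most~$\lambda$, then their sum has a model of order type~$\lambda$. In particular, if $\mu$ is countably infinite and the components have models of type at most~$\mu$, then the sum has a model of type~$\mu^\omega$.
\end{corollary}

\begin{proof}
As $\lambda$ is a limit, Lemma~\ref{lem:limit} gives each component a model of limit type $\alpha\leq\lambda$. Both $\alpha$ and $\lambda$ have cofinality~$\omega$. So, applying Prop.~\ref{prop:saturate} when $\alpha<\lambda$, we obtain a model on $\lambda$ for each component. These are superposed as in the proof of Prop.~\ref{prop:sum}. For the last assertion, take $\lambda=\mu^\omega$.
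\end{proof}

\subsection{Taking stock}

As regards total termination, the only thing that one component of a sum can impose on another is a restriction on the cofinality of their common carrier. Non-duplicating systems impose none (Prop.~\ref{prop:nondup}), which accounts for the case known previously. Systems over finite signatures impose none either, however much they duplicate (Prop.~\ref{prop:finite}). A system over a countably infinite signature may exclude every uncountable cofinality (Prop.~\ref{prop:omega}), but it never excludes~$\omega$ (Lemma~\ref{lem:countable}), so any number of such systems can coexist. A conflict requires a component that excludes~$\omega$, and this happens at the first cardinality where it could (Prop.~\ref{prop:omegaone}).

\section{What remains to be done}\label{sec:future}

We have shown that total termination is modular over countable signatures, and located exactly the obstacle that appears beyond them. Some finer questions are left open. Cor.~\ref{cor:bound} bounds the order type needed for a sum by~$\mu^\omega$, but we do not know how close to this bound a sum of two finite systems can be forced to go. Nor have we described all the classes of regular cardinals that are of the form $\Cof(\cR)$. The appearance of Ulam's argument in Prop.~\ref{prop:omegaone} suggests that large cardinals may be relevant to that question.

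Disjointness cannot simply be dropped, even if only constants are shared. In a familiar example (see~\cite{Zan}), each of the rules $f(a)\to f(b)$ and $g(b)\to g(a)$ is totally terminating, yet a common model would need both $a>b$ and $b>a$. It would be useful to know what agreement on the shared symbols makes such a union totally terminating. Since Prop.~\ref{prop:saturate} preserves all equations, and all strict and weak inequalities between terms, that hold in the original model, it offers a starting point for that study.

\end{document}
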